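\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\gH}{\mathfrak H}
\newcommand{\gs}{\mathfrak s}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\rest}{{\restriction}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\hgt}{ht}
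\DeclareMathOperator{\cf}{cf}

\begin{document}

\title[A universal graph omitting $K_{\aleph_0,\aleph_1}$]{There may be a universal graph omitting the complete $(\aleph_0,\aleph_1)$-bipartite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the graphs of cardinality $\aleph_1$ in which no infinite set of
nodes has uncountably many common neighbours. Komj\'ath and Pach proved from
$\diamondsuit$ that this class has no universal member, and Shelah obtained the
same conclusion from CH and from a guessing principle. We prove that some extra
assumption is needed: every model of GCH has a c.c.c.\ extension in which one
member of the class contains all the others as induced subgraphs. So the
existence of a universal member, for weak or for strong embeddings, is
independent of ZFC.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Annotated Content}

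\noindent \S0\quad Introduction

\medskip\noindent \S1\quad Thin systems and the graph $G^*$
\begin{quote}
[We fix a sequence $\bar r$ of subsets of a countable set and define $G^*$ from
it. As long as $\bar r$ is thin, $G^*$ omits $K_{\aleph_0,\aleph_1}$. Thinness
survives limit stages.]
\end{quote}

\noindent \S2\quad Ultrafilters and iterated limits
\begin{quote}
[Under CH we build ultrafilters which contain prescribed members of a thin
system and are neutral for the members of the other levels. We estimate limits
along well-founded trees.]
\end{quote}

\noindent \S3\quad Graphs which are not thin
\begin{quote}
[We add a copy of $K_{\aleph_0,\aleph_1}$ to such a graph, keeping $\bar r$ thin.]
\end{quote}

\noindent \S4\quad Embedding a thin graph
\begin{quote}
[We add a strong embedding of such a graph into $G^*$, keeping $\bar r$ thin.]
\end{quote}

\noindent \S5\quad The iteration

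\section{Introduction}

Following Shelah \cite{Sh706}, let $\gH_{\lambda,\theta,\kappa}$ be the class of
graphs with $\lambda$ nodes which omit $K_{\kappa,\theta}$, that is, have no
complete $(\kappa,\theta)$-bipartite subgraph. A member is \emph{we-universal}
if every member is isomorphic to a subgraph of it, and \emph{ste-universal} if
every member is isomorphic to an induced subgraph of it. The class
$\gH_{\aleph_1,\aleph_0,\aleph_0}$ has no we-universal member, provably in ZFC
(by the argument of \cite{DHV}, see \cite{Ko}). Our subject is the next case,
\[
\gH=\gH_{\aleph_1,\aleph_1,\aleph_0}.
\]

Komj\'ath and Pach \cite{KP} proved that under $\diamondsuit$ there is no
we-universal member of $\gH$. Shelah showed that CH is enough, and that so is
his principle $\mathrm{Pr}(\aleph_1,\aleph_0)$, which follows from $\clubsuit$;
under GCH he decided the problem for all $\lambda\ge\theta\ge\kappa\ge\aleph_0$.
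See \cite{Sh706}, whose introduction also describes the work of Shafir. Kojman
\cite{Ko} showed that $\gH$ has no ste-universal member when
$\cf(2^{\aleph_0})=\aleph_1<2^{\aleph_0}$. So non-existence follows from CH and
from some negations of CH, while the universal graphs constructed in
\cite{Sh706} all have $2^\kappa<\lambda$. These results leave open whether
non-existence in $\gH$ is a theorem of ZFC. It is not (see \S5 for the proofs).

\begin{theorem}\label{main}
Assume $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$. There are a graph
$G^*$ of cardinality $\aleph_1$ and a c.c.c.\ forcing notion $\bbP$ such that in
$\mathbf V^{\bbP}$:
\begin{enumerate}
\item[(a)] $2^{\aleph_0}=\aleph_2$;
\item[(b)] $G^*$ omits $K_{\aleph_0,\aleph_1}$;
\item[(c)] every graph of cardinality $\le\aleph_1$ which omits
$K_{\aleph_0,\aleph_1}$ is isomorphic to an induced subgraph of $G^*$.
\end{enumerate}
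\end{theorem}

\begin{conclusion}\label{indep}
If ZFC is consistent, then each of the statements ``$\gH$ has a we-universal
member'' and ``$\gH$ has a ste-universal member'' is independent of ZFC. The
same holds for the class of bipartite graphs with two sides of cardinality
$\aleph_1$ which omit $K_{\aleph_0,\aleph_1}$ in both orientations, with
embeddings which preserve the sides.
\end{conclusion}

The closest positive results known to us are the following. Shelah
\cite{Sh175,Sh175a} proved that a universal member of the class of all graphs on
$\omega_1$ is consistent with $\neg$CH. Komj\'ath and Shelah \cite{KS} obtained
$\aleph_2$ jointly universal graphs on $\omega_1$ without uncountable cliques,
with $2^{\aleph_1}$ large. Ben-Neria, Kivim\"aki, Magidor and V\"a\"an\"anen
\cite{BKMV} used a weakly compact cardinal to get a universal wide Aronszajn
tree at the successor of a regular uncountable cardinal.

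The difficulty in our case is that $G^*$ must go on omitting
$K_{\aleph_0,\aleph_1}$ while $\aleph_2$ embeddings are added. An embedding
places infinite sets inside uncountably many neighbourhoods in other graphs, for
example in graphs built from the finite approximations to that embedding, and
such a graph may already have been embedded into $G^*$. We therefore preserve a
stronger, quantitative property, which we call thinness, and treat each graph
$H$ in one of two ways. If $H$ is not thin, we add a copy of
$K_{\aleph_0,\aleph_1}$ to $H$. If $H$ is thin, we embed it. The main point is
that the embedding preserves thinness (\ref{descent}): any damage to the set
with index $\zeta$ is bounded by the damage to a set with a smaller index.

Several ideas come from earlier work. Placing the image of a node above a
countable model containing that node is in the spirit of \cite{Sh175,Sh175a}.
The rank arguments in \ref{laver} and \ref{rank} are of the kind introduced by
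Baumgartner and Dordal \cite{BD}. The way the promises in \S4 deal with
$\Delta$-systems recalls an ordering of Todor\v cevi\'c \cite{To}. The extension
of finitely additive measures to random extensions, used in \ref{kill}, goes
back to Solovay \cite{So}; see also \cite{Sh592}. The proof of \ref{main} uses
no result from these papers.

\bigskip
\centerline{$*\qquad *\qquad *$}
\bigskip

\begin{notation}
\leavevmode
\begin{enumerate}
\item[$\bullet$] $\zeta,\xi,\delta,w,z$ are countable ordinals unless we say
otherwise, and $F$ is a finite subset of $\omega_1$.
\item[$\bullet$] For a graph $H$ on $\omega_1$ let
$N(z)=\{w<z: w\text{ is adjacent to }z\text{ in }H\}$.
\item[$\bullet$] A strong embedding is an isomorphism onto an induced subgraph.
\item[$\bullet$] When an ultrafilter $\cU$ is understood, ``almost all'' refers
to $\cU$, and $\lim_{\cU}$ is the limit along $\cU$.
\item[$\bullet$] In forcing, $q\le p$ means that $q$ is stronger. We often use
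that in a c.c.c.\ forcing, given $\langle p_i:i<\omega_1\rangle$, some condition
forces that $p_i$ is in the generic filter for uncountably many $i$.
\end{enumerate}
\end{notation}

\section{Thin systems and the graph $G^*$}

We need a sequence of sets which is small enough to keep
$K_{\aleph_0,\aleph_1}$ out of $G^*$ (\ref{free}), while its members meet all
``large'' sets of lower level (\ref{split}). Both facts will follow from one
property.

\begin{definition}
1) Let $Z_n$ be a set of $2^{n^2+2n+3}$ natural numbers and
\[
\Omega_n=\{(n,C):C\subseteq Z_n,\ |C|\le 2^{-n}|Z_n|\},\qquad
\Omega=\bigcup_{n<\omega}\Omega_n .
\]
Put $\hgt(e)=n$ for $e\in\Omega_n$. For $x\in\prod_nZ_n$ let
$r(x)=\{(n,C)\in\Omega:x(n)\in C\}$.

\noindent 2) Choose $C\subseteq Z_n$ at random, including each point
independently with probability $p_n=2^{-n-1}$. For $Y\subseteq\Omega$ let
$P_n(Y)$ be the probability that $(n,C)\in Y$. We call $Y$ \emph{large} if
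\[
\limsup_n\, n^{-2}\log_2P_n(Y)=0 .
\]
\end{definition}

The sets which are not large form an ideal containing the finite sets. It is
proper, as $P_n(\Omega)\ge1/2$ by Markov's inequality.

\begin{definition}
Let $X$ be the disjoint union of $\Omega$ and $\omega_1$.

\noindent 1) A \emph{weight} is a function $\nu:X\to[0,1]$ with
$\|\nu\|:=\sum_c\nu(c)\le1$. Let $\nu(R)=\sum_{c\in R}\nu(c)$. We identify $\nu$
with its restriction to its support, so it is hereditarily countable. A sequence
$\langle\nu_k:k<\omega\rangle$ of weights \emph{escapes} if
$\lim_k\nu_k(c)=0$ for every $c\in X$.

\noindent 2) A \emph{system} is a sequence
$\bar R=\langle R_\zeta:\zeta<\omega_1\rangle$ of subsets of $X$. Let
$R_F=\bigcup_{\zeta\in F}R_\zeta$. We call $\bar R$ \emph{thin} if for every
escaping sequence $\langle\nu_k\rangle$ there is $\delta$ such that
\[
\liminf_k\nu_k(R_F)=0\quad\text{for every finite }F\subseteq\omega_1\setminus\delta .
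\]
\end{definition}

\begin{claim}\label{sierp}
Assume CH. There are $x_\zeta\in\prod_nZ_n$ such that
$\langle r(x_\zeta):\zeta<\omega_1\rangle$ is thin.
\end{claim}

\begin{proof}
Give $\prod_nZ_n$ the product of the uniform measures. By CH choose the
$x_\zeta$ so that each null set contains $x_\zeta$ for only countably many
$\zeta$. If $\langle\nu_k\rangle$ escapes then, as each $\Omega_n$ is finite,
\[
\int\nu_k(r(x))\,dx\le\sum_{e\in\Omega}\nu_k(e)2^{-\hgt(e)}\longrightarrow0 .
\]
So along one subsequence $\nu_k(r(x))\to0$ for all $x$ outside a null set, and
hence for all but countably many of the $x_\zeta$.
\end{proof}

\begin{convention}
In the ground model fix $x_\zeta$ as in \ref{sierp}, and let
$r_\zeta=r(x_\zeta)$ and $\bar r=\langle r_\zeta:\zeta<\omega_1\rangle$. The
claims below may be read in any extension with the same $\omega_1$. There
$\bar r$ is the same sequence, but it need not be thin.
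\end{convention}

\begin{definition}
1) A graph $H$ on $\omega_1$ is \emph{thin} if the system
$\langle r_\zeta\cup N(\zeta):\zeta<\omega_1\rangle$ is thin.

\noindent 2) A \emph{test} is a sequence $\langle\nu_k:k<\omega\rangle$ of
rational valued weights, such that the support of $\nu_k$ is a finite subset of
$\{e\in\Omega:\hgt(e)\ge k\}$.
\end{definition}

\begin{observation}\label{tests}
1) If $\bar R$ is thin, $M\prec\cH(\aleph_2)$ is countable and contains $\bar R$
and an escaping sequence $\langle\nu_k\rangle$, and $F\cap M=\emptyset$, then
$\liminf_k\nu_k(R_F)=0$.

\noindent 2) $\bar r$ is thin iff for every test $\langle\nu_k\rangle$ there is
$\delta$ such that $\inf_k\nu_k(r_F)=0$ for every finite
$F\subseteq\omega_1\setminus\delta$.
\end{observation}

\begin{proof}
1) By elementarity there is a suitable $\delta$ in $M$.

\noindent 2) Tests escape, so the condition is necessary. Conversely, the
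restriction of an escaping sequence to $\Omega$ has a subsequence which differs
from some test by errors tending to $0$ in norm. Every tail of a test is a test,
so apply the condition to all the tails.
\end{proof}

\begin{claim}\label{limit}
Let $\langle\bbP_i:i\le\ell\rangle$ be a finite support iteration of c.c.c.\
forcing notions, where $\ell$ is any limit ordinal. If $\bbP_i$ forces that
$\bar r$ is thin for every $i<\ell$, then so does $\bbP_\ell$.
\end{claim}

\begin{proof}
We use \ref{tests}(2). If $\cf(\ell)>\aleph_0$, every test appears at an earlier
stage. So let $\cf(\ell)=\aleph_0$, let $\langle\dot\nu_k\rangle$ name a test,
and suppose that some condition forces that no $\delta$ works for it. For each
$\delta$ choose $p_\delta$, $F_\delta\subseteq\omega_1\setminus\delta$ and a
rational $\eta_\delta>0$ such that $p_\delta$ forces
$\dot\nu_k(r_{F_\delta})\ge\eta_\delta$ for all $k$. For some $i<\ell$ and some
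generic $\mathbf G\subseteq\bbP_i$ we have $p_\delta\in\mathbf G$ for uncountably
many $\delta$.

In $\mathbf V[\mathbf G]$ choose for each $k$ a condition in
$\bbP_\ell/\mathbf G$ forcing a value $\nu_k$ to $\dot\nu_k$. It is compatible
with every $p_\delta\in\mathbf G$, so $\nu_k(r_{F_\delta})\ge\eta_\delta$ for all
these $\delta$. Thus the test $\langle\nu_k\rangle$ shows that $\bar r$ is not
thin in $\mathbf V[\mathbf G]$, a contradiction.
\end{proof}

\begin{definition}
In the ground model define countable sets $V_\zeta$ by induction on $\zeta$:
\[
V_\zeta=\{(\zeta,c,e): c\text{ a finite subset of }V_{<\zeta},\ e\in\Omega\},
\qquad V_{<\zeta}=\bigcup_{\zeta'<\zeta}V_{\zeta'} .
\]
Fix a one-to-one function $j_\zeta$ from
$\{(\zeta',c'):\zeta'<\zeta,\ c'\subseteq V_{<\zeta'}\text{ finite}\}$ into
$\omega$. We say that $\zeta$ \emph{sees} $(\zeta',c',e')\in V_{<\zeta}$ if
\[
e'\in r_\zeta\quad\text{and}\quad j_\zeta(\zeta',c')\le\hgt(e').
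\]
The set of nodes of $G^*$ is $\bigcup_{\zeta<\omega_1}V_\zeta$. There are no
edges inside any $V_\zeta$. A node $u\in V_{<\zeta}$ is adjacent to $(\zeta,c,e)$
iff exactly one of the statements ``$\zeta$ sees $u$'' and ``$u\in c$'' holds.
\end{definition}

\begin{claim}\label{free}
If $\bar r$ is thin then $G^*$ omits $K_{\aleph_0,\aleph_1}$.
\end{claim}

\begin{proof}
Suppose that a countably infinite set $A$ has uncountably many common
neighbours. Then uncountably many $\zeta$ see all but finitely many members of
$A$. Each $\zeta$ sees only finitely many nodes with a given third coordinate.
So the set $B\subseteq\Omega$ of third coordinates of members of $A$ is infinite,
and $B\setminus r_\zeta$ is finite for uncountably many $\zeta$. The point masses
at the members of $B$ form an escaping sequence, contradicting thinness.
\end{proof}

\begin{claim}\label{split}
Assume that $\bar r$ is thin, $\bar r\in M\prec\cH(\aleph_2)$, $M$ is countable,
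$Y\in M$ is large and $\zeta\notin M$. Then $Y\cap r_\zeta$ is large.
\end{claim}

\begin{proof}
Let $\eta_n=P_n(Y)$. In $M$ choose an infinite $B\subseteq\omega$ along which
$n^{-2}\log_2\eta_n\to0$ and $\eta_n\ge2^{-n^2}$. For $n\in B$ let
\[
E_n=\bigl\{t\in Z_n:P_n(\{(n,C)\in Y:t\in C\})<p_n\eta_n/2\bigr\}.
\]
The random variables $(1_{t\in C}-p_n)/\sqrt{p_n(1-p_n)}$, for $t\in Z_n$, are
orthonormal. For $t\in E_n$, the inner product with the indicator of $Y$ has
absolute value at least $\eta_n\sqrt{p_n}/2$. By Bessel's inequality
$|E_n|\eta_n^2p_n/4\le\eta_n$, hence
\[
|E_n|\le 4/(p_n\eta_n)\le2^{n^2+n+3}=2^{-n}|Z_n| .
\]
So $(n,E_n)\in\Omega$. The point masses at $(n,E_n)$, for $n\in B$, form an
escaping sequence in $M$. By \ref{tests}(1), $x_\zeta(n)\notin E_n$ for
infinitely many $n\in B$. For these $n$ we have
$P_n(Y\cap r_\zeta)\ge2^{-n-2}\eta_n$.
\end{proof}

\section{Ultrafilters and iterated limits}

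Names will be analysed through limits of weights along ultrafilters. Part of the
mass may be lost in such a limit, and we have to know which sets can carry the
lost part.

\begin{definition}\label{neutral}
Let $\cU$ be an ultrafilter on a countable set, and let
$\alpha=\langle\alpha_i\rangle$ be a family of weights defined for almost all
$i$. Its \emph{limit weight} $\beta$ and its \emph{defect} $d$ are given by
\[
\beta(c)=\lim_{\cU}\alpha_i(c),\qquad d=\lim_{\cU}\|\alpha_i\|-\|\beta\| .
\]
Looking at finite subsets of $R$ and of $X\setminus R$, we get, for every
$R\subseteq X$,
\[
\beta(R)\le\lim_{\cU}\alpha_i(R)\le\beta(R)+d .
\]
We say that $(\cU,\alpha)$ is \emph{neutral} for $R$ if the first inequality is
an equality.
\end{definition}

\begin{hypothesis}[for \ref{ultra}]\label{hyp}
\leavevmode
\begin{enumerate}
\item[(a)] CH holds, $\bar R$ is thin and $R_\zeta\cap\Omega=r_\zeta$ for all
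$\zeta$; so $\bar r$ is thin.
\item[(b)] $\langle M_\xi:\xi<\omega_1\rangle$ is an increasing continuous chain
of countable elementary submodels of $\cH(\aleph_2)$, with $\bar R\in M_0$ and
$M_\xi\in M_{\xi+1}$. By CH every hereditarily countable set is in some $M_\xi$.
\item[(c)] $\delta_\xi=M_\xi\cap\omega_1$. We say that $\zeta$ has \emph{level}
$\xi$ if $\delta_\xi\le\zeta<\delta_{\xi+1}$.
\end{enumerate}
\end{hypothesis}

\begin{claim}\label{ultra}
For every $L\subseteq\omega_1$ there is a non-principal ultrafilter $\cU_L$ on
$\Omega$ such that:
\begin{enumerate}
\item[(a)] if $\xi\in L$ then $r_{\delta_\xi}\in\cU_L$;
\item[(b)] if $\xi\notin L$, the family of weights
$\alpha=\langle\alpha_e:e\in\Omega\rangle$ and its limit weight along $\cU_L$
both belong to $M_\xi$, and $\zeta$ has level $\xi$, then $(\cU_L,\alpha)$ is
neutral for $R_\zeta$.
\end{enumerate}
\end{claim}

\begin{proof}
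We choose ultrafilters $\cU^\xi$ of the Boolean algebras
$\cP(\Omega)\cap M_\xi$, increasing and continuous in $\xi$ and consisting of
large sets; $\cU_L$ will be their union. A downward directed family of large sets
from $M_\xi$ extends to such an ultrafilter, because the sets which are not large
form an ideal. This gives $\cU^0$. Suppose that $\cU^\xi$ has been chosen.

\medskip\noindent\underline{Case 1}: $\xi\in L$.

By \ref{split} the sets $Y\cap r_{\delta_\xi}$, for $Y\in\cU^\xi$, are large. Let
$\cU^{\xi+1}$ contain them.

\medskip\noindent\underline{Case 2}: $\xi\notin L$.

Call a family of weights $\gamma=\langle\gamma_e:e\in\Omega\rangle\in M_\xi$
\emph{vanishing} if $\{e:\gamma_e(c)<1/j\}\in\cU^\xi$ for all $c\in X\cap M_\xi$
and $j\ge1$. Consider the sets
\[
Y'=\{e\in Y:\gamma_e(R_F)<1/j\},
\]
where $Y\in\cU^\xi$, $\gamma$ is vanishing, $j\ge1$ and
$F\subseteq[\delta_\xi,\delta_{\xi+1})$ is finite. They belong to $M_{\xi+1}$.
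They form a downward directed family, since the average of finitely many
vanishing families is vanishing. Moreover
\begin{enumerate}
\item[$(*)$] each such $Y'$ is large.
\end{enumerate}
[Why? Let $\langle c_l:l<\omega\rangle\in M_\xi$ list a set containing the
supports of all the $\gamma_e$. For $i\ge1$ let
$Y_i=\{e\in Y:\gamma_e(c_l)<1/i\text{ for all }l<i\}$. Each $Y_i$ is in
$\cU^\xi$, hence large, and $\langle Y_i\rangle\in M_\xi$. In $M_\xi$ choose
increasing $n_i$ with $P_{n_i}(Y_i)\ge2^{-n_i^2/i}$. Let $\nu_i$ be the mean of
$\gamma_e$ when $e$ is distributed according to $P_{n_i}$ conditioned on $Y_i$.
Then $\langle\nu_i\rangle\in M_\xi$ escapes. By \ref{tests}(1),
$\nu_i(R_F)<1/(2j)$ for infinitely many $i$. For these $i$, Markov's inequality
gives $P_{n_i}(Y')\ge P_{n_i}(Y_i)/2$.]

Let $\cU^{\xi+1}$ contain all the sets $Y'$.

\medskip
Clause (a) is clear. For clause (b) let $\beta$ be the limit weight of $\alpha$
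and $\gamma_e=\max(\alpha_e-\beta,0)$. Then $\gamma$ was vanishing at stage
$\xi$, so $\lim_{\cU_L}\gamma_e(R_\zeta)=0$. Finally
$\alpha_e(R_\zeta)\le\beta(R_\zeta)+\gamma_e(R_\zeta)$.
\end{proof}

\begin{definition}
A non-principal ultrafilter $\cU$ on a countable set is \emph{good} if for every
family $\alpha$ of weights indexed by that set there is $\delta$ such that
$(\cU,\alpha)$ is neutral for $r_\zeta$ whenever $\zeta\ge\delta$.
\end{definition}

\begin{observation}\label{good}
If CH holds and $\bar r$ is thin, then there is a good ultrafilter on $\omega$.
\end{observation}

\begin{proof}
Apply \ref{ultra} with $\bar R=\bar r$ and $L=\emptyset$, and identify $\Omega$
with $\omega$.
\end{proof}

\begin{definition}
1) A \emph{limit tree} is a countable tree $\cT$ of finite sequences, with a
root and with no infinite branch, together with an ultrafilter on the set of
immediate successors of each node which is not a leaf.

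\noindent 2) A function $u$ from the leaves to $[0,\infty]$ is extended to $\cT$
by well-founded recursion: $u(s)$ is the limit of $u(t)$ along the ultrafilter at
$s$. We write $\Lim_su$ for $u(s)$, and $\Lim u$ for the value at the root.

\noindent 3) A subtree is \emph{full} if it contains the root and contains almost
all immediate successors of each of its nodes which is not a leaf of $\cT$.
\end{definition}

The following facts are immediate by induction on the rank. Finite intersections
of full subtrees are full, and a full subtree contains a leaf of $\cT$. The
operation $\Lim$ is additive and monotone, and $\Lim u$ depends only on the
values of $u$ at the leaves in a full subtree. If $\Lim u<\eta$, then $u<\eta$ at
all the leaves in some full subtree.

\begin{definition}\label{weighted}
Suppose that a weight $\nu$ is assigned to each leaf of a limit tree. For a leaf
$s$ let $a_s$ be this weight. For any other node $s$ let $a_s$ and $d_s$ be the
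limit weight and the defect of
$\langle a_t:t\text{ an immediate successor of }s\rangle$. We call $s$
\emph{neutral} for $R$ if this family, with the ultrafilter at $s$, is neutral
for $R$.

For a set $S$ of nodes which are not leaves, let $D_S$ be the function which
assigns to a leaf the sum of $d_s$ over the nodes $s\in S$ below it. We write $D$
when $S$ consists of all such nodes.
\end{definition}

\begin{claim}\label{estimate}
In the situation of \ref{weighted}:

\noindent 1) $\Lim D\le1$.

\noindent 2) If $S$ contains every node which is not a leaf and is not neutral
for $R$, then
\[
\Lim\nu(R)\le a_{\mathrm{root}}(R)+\Lim D_S .
\]
\end{claim}

\begin{proof}
Let $D^s_S$ and $D^s$ be the same sums restricted to $s$ and the nodes above it.
We show by induction on the rank of $s$ that
\[
\Lim_sD^s=\Lim_s\|\nu\|-\|a_s\|,\qquad
\Lim_s\nu(R)\le a_s(R)+\Lim_sD^s_S .
\]
For a leaf this is trivial. Otherwise take the limit of the induction hypothesis
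over the immediate successors $t$ of $s$. The equality follows from
$\lim_t\|a_t\|=\|a_s\|+d_s$. The inequality follows because, by \ref{neutral},
$\lim_ta_t(R)$ is at most $a_s(R)+d_s$, and equals $a_s(R)$ when $s\notin S$.
\end{proof}

\section{Graphs which are not thin}

If $H$ is not thin, then uncountably many of the sets $N(z)$ are positive for one
finitely additive measure. We use random reals to turn this measure into a good
ultrafilter containing uncountably many of them, and then diagonalize the
ultrafilter.

\begin{claim}\label{laver}
Let $\cV$ be a good ultrafilter on a countable set $O$. Some $\sigma$-centered
forcing notion adds an infinite set almost contained in every member of $\cV$,
and forces that $\bar r$ is thin.
\end{claim}

\begin{proof}
We use Laver forcing with $\cV$. A condition is a tree
$T\subseteq{}^{\omega>}O$ with a stem $s$, such that
$\{c:t^\frown\langle c\rangle\in T\}\in\cV$ whenever $t\in T$ extends $s$.
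Conditions with the same stem are compatible, and the range of the generic branch
is the required set. Let $\langle\dot\nu_k\rangle$ name a test. Say that $t$
\emph{decides} $\dot\nu_k$ if some condition with stem $t$ does.
\begin{enumerate}
\item[$(*)$] For all $s$ and $k$ there is a limit tree with root $s$, using $\cV$
at every node, whose leaves decide $\dot\nu_k$.
\end{enumerate}
[Why? If $t$ has no such tree, then neither has $t^\frown\langle c\rangle$, for
almost all $c$. So if $s$ has none, there is a condition with stem $s$ in which no
node extending $s$ has one. No extension of this condition decides $\dot\nu_k$,
which is absurd.]

Fix a bijection $k:O\to\omega$. Let $\cT_s$ have root $s$ and, above each
$s^\frown\langle c\rangle$, a tree as in $(*)$ for $\dot\nu_{k(c)}$. Assign to each
leaf the value $\nu$ which it decides. The limit weight at the root is $0$, by the
definition of a test. The trees $\cT_s$ have countably many nodes altogether, so
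there is $\delta$ such that all their nodes other than leaves are neutral for every
$r_\zeta$ with $\zeta\ge\delta$. By \ref{estimate}(2), $\Lim\nu(r_F)=0$ on each
$\cT_s$ whenever $F\cap\delta=\emptyset$.

Given such an $F$, a condition $T$ with stem $s$ and $\eta>0$, the subtree
$T\cap\cT_s$ of $\cT_s$ is full. So it contains a leaf with $\nu(r_F)<\eta$, and
some extension of $T$ forces $\dot\nu_k(r_F)<\eta$ for some $k$. Now apply
\ref{tests}(2).
\end{proof}

\begin{claim}\label{kill}
Assume CH, that $\bar r$ is thin, and that the graph $H$ on $\omega_1$ is not
thin. Then some c.c.c.\ forcing notion forces that $\bar r$ is thin and that $H$
contains $K_{\aleph_0,\aleph_1}$.
\end{claim}

\begin{proof}
Let the escaping sequence $\langle\nu_k\rangle$ witness that $H$ is not thin, and
let $\cU$ be a good ultrafilter on $\omega$ (\ref{good}). Then
$\lim_{\cU}\nu_k(r_\zeta)=0$ for all large $\zeta$, so
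\[
J=\{z:\lim_{\cU}\nu_k(N(z))>0\}
\]
is uncountable. Let $O$ be the countable set of ordinals in the supports of the
$\nu_k$, and $m=\lim_{\cU}\nu_k(O)$, so $m>0$.

\medskip\noindent\underline{Stage A}: States.

For $\xi\le\omega_1$ let $\bbB_\xi$ be the measure algebra of $[0,1]^\xi$ and
$L_\xi$ the corresponding real space $L^\infty$. Let $E_\xi$ be the space of
bounded families $f=\langle f_c:c\in O\rangle$ of members of $L_\xi$. We identify
$g\in L_\xi$ with the constant family. These spaces increase with $\xi$, and
$E_{\omega_1}=\bigcup_{\xi<\omega_1}E_\xi$.

A \emph{state} on $E_\xi$ is a positive linear functional $\Lambda$ with
$\Lambda(g)=\int g$ for $g\in L_\xi$. A \emph{random weight} in $E_\xi$ is a family
$\langle\alpha(e):e\in\Omega\rangle$ of non-negative members of $E_\xi$ such that
$\sum_e\alpha(e)_c\le1$ for each $c$. For $R\subseteq\Omega$ let
$\alpha(R)=\langle\sum_{e\in R}\alpha(e)_c:c\in O\rangle$. Call $\Lambda$
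\emph{good} if for every random weight $\alpha$, for all large enough $\zeta$,
\[
\Lambda(\alpha(r_\zeta))=\sum_{e\in r_\zeta}\Lambda(\alpha(e)).
\]

A family $A=\langle A_c:c\in O\rangle$ of members of $\bbB_{\omega_1}$ is a name
for a subset of $O$; let $1_A\in E_{\omega_1}$ be its indicator. By CH list all
such families as $\langle A^\xi:\xi<\omega_1\rangle$, with repetitions, so that
$1_{A^\xi}\in E_\xi$.

\medskip\noindent\underline{Stage B}: We choose good states $\Lambda_\xi$ on
$E_\xi$, each extending the earlier ones, such that
\begin{enumerate}
\item[$\boxplus_\xi$] for some $b\in\bbB_{\xi+1}$ we have
$\Lambda_{\xi+1}(|1_{A^\xi}-1_b|)=0$.
\end{enumerate}

For $\xi=0$ we have $E_0=\ell^\infty(O)$. Let
$\Lambda_0(f)=m^{-1}\lim_{\cU}\sum_{c\in O}\nu_k(c)f_c$. To see that $\Lambda_0$ is
good, apply the goodness of $\cU$ to the weights
$e\mapsto\sum_{c\in O}\nu_k(c)\alpha(e)_c$, for $k<\omega$.

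Given $\Lambda_\xi$, let $A=A^\xi$. For $0\le h\in L_\xi$ we have
$0\le\Lambda_\xi(1_Ah)\le\int h$. So there is $q\in L_\xi$ with $0\le q\le1$ and
$\Lambda_\xi(1_Ah)=\int qh$ for all $h\in L_\xi$. Let $t$ be the new coordinate.
For $g\in L_{\xi+1}$ let $g',g''\in L_\xi$ be the averages of $g$ over
$t\in[0,q]$ and over $t\in[q,1]$; where the interval has length $0$, average over
$[0,1]$ instead. Define
\[
(\Theta f)_c=1_{A_c}f_c'+(1-1_{A_c})f_c'',\qquad
\Lambda_{\xi+1}=\Lambda_\xi\circ\Theta .
\]
The map $\Theta:E_{\xi+1}\to E_\xi$ is linear and positive, is the identity on
$E_\xi$, and commutes with the sums defining $\alpha(R)$. So $\Lambda_{\xi+1}$
extends $\Lambda_\xi$ and inherits its goodness. It is a state, since for
$g\in L_{\xi+1}$
\[
\Lambda_{\xi+1}(g)=\int\bigl(qg'+(1-q)g''\bigr)=\int g .
\]
For $b=\{t<q\}$ we have
$\Theta|1_A-1_b|\le1_A1_{\{q=0\}}+(1-1_A)1_{\{q=1\}}$, and $\Lambda_\xi$ vanishes
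on the right side. So $\boxplus_\xi$ holds.

For a limit $\xi<\omega_1$ let $\xi_n$ increase to $\xi$, let $\mathbb E_n$ be the
conditional expectation onto $L_{\xi_n}$, applied to each $f_c$, and put
\[
\Lambda_\xi(f)=\lim_{\cU}\Lambda_{\xi_n}(\mathbb E_nf).
\]
This is a state extending the earlier ones. Given a random weight $\alpha$, define
weights $\beta_n(e)=\Lambda_{\xi_n}(\mathbb E_n\alpha(e))$. For large $\zeta$, the
goodness of all the $\Lambda_{\xi_n}$ and then of $\cU$ gives
\[
\Lambda_\xi(\alpha(r_\zeta))=\lim_{\cU}\beta_n(r_\zeta)
=\sum_{e\in r_\zeta}\lim_{\cU}\beta_n(e)=\sum_{e\in r_\zeta}\Lambda_\xi(\alpha(e)).
\]

The union $\Lambda$ of the $\Lambda_\xi$ is a good state on $E_{\omega_1}$.

\medskip\noindent\underline{Stage C}: The ultrafilter.

Let $\bbB=\bbB_{\omega_1}$. For each $A\in{}^O\bbB$ there is $b(A)\in\bbB$ with
$\Lambda(|1_A-1_{b(A)}|)=0$, and it is unique as $\Lambda$ is a state. The map
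$A\mapsto b(A)$ is a Boolean homomorphism which is the identity on constant
families. So there is a $\bbB$-name $\dot\cV$ for an ultrafilter on $O$ such that
``$A\in\dot\cV$'' has Boolean value $b(A)$ for every $A$. It is non-principal,
since $\Lambda_0$ vanishes on the indicators of finite sets.

Each $f\in E_{\omega_1}$ names a bounded function on $O$. Let
$\hat f\in L_{\omega_1}$ name its limit along $\dot\cV$. Then
$\Lambda(f)=\int\hat f$: this holds for $f=1_A$, and extends by linearity and
uniform approximation. Now
\begin{enumerate}
\item[$(*)$] $\bbB$ forces that $\dot\cV$ is good.
\end{enumerate}
[Why? Only the restrictions of the weights to $\Omega$ matter, and a name for a
family of weights on $\Omega$ indexed by $O$ is given by a random weight $\alpha$.
By \ref{neutral} we have
$\widehat{\alpha(r_\zeta)}\ge\sum_{e\in r_\zeta}\widehat{\alpha(e)}$. For large
$\zeta$ the two sides have the same integral, as $\Lambda$ is good. So they are
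equal.]

\medskip\noindent\underline{Stage D}: The forcing.

For $z\in J$ we have $\Lambda_0(1_{N(z)\cap O})>0$, so $b(N(z)\cap O)\ne0$. Hence
some $b\in\bbB$ forces that $N(z)\cap O\in\dot\cV$ for uncountably many $z$. Force
with $\bbB$ below $b$, and then with the forcing notion from \ref{laver}. In the
extension $\bar r$ is thin, and some infinite set is almost contained in
uncountably many $N(z)$. A cofinite part of it is contained in uncountably many
$N(z)$.
\end{proof}

\section{Embedding a thin graph}

A condition will be a finite embedding together with a promise about its
extensions. The promises let us reach any dense set by a limit tree (\ref{rank}).
The c.c.c.\ and the preservation of thinness are both proved with these trees.

\begin{hypothesis}
Throughout this section CH holds and $H$ is a thin graph on $\omega_1$. Let
$R_\zeta=r_\zeta\cup N(\zeta)$, and fix $M_\xi,\delta_\xi,\cU_L$ as in \ref{hyp}
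and \ref{ultra}. Put
\[
f(z)=\delta_{z+1},\qquad \cU_*=\cU_\emptyset,\qquad
\cU_w=\cU_{\{z+1\,:\,w\in N(z)\}} .
\]
So $f$ is increasing and $f(z)>z$. For each infinite $\delta$ fix an enumeration
$\langle w^\delta_i:i<\omega\rangle$ of $\delta$. Let $\chi$ be a large regular
cardinal. A countable $M\prec\cH(\chi)$ is \emph{suitable} if it contains $H$,
$G^*$ and the sequences fixed so far.
\end{hypothesis}

\begin{observation}\label{suit}
Let $M$ be suitable, let $\alpha\in M$ be a family of weights indexed by $\Omega$,
and let $\zeta\notin M$.

\noindent 1) $(\cU_*,\alpha)$ is neutral for $R_\zeta$.

\noindent 2) If $w\in M$ then $(\cU_w,\alpha)$ is neutral for $R_\zeta$, except
possibly when $\zeta$ has level $z+1$ for some $z$ with $w\in N(z)$.

\noindent 3) If $\zeta$ has level $z+1$, then $z<\zeta$ and $z\notin M$.
\end{observation}

\begin{proof}
The level $\xi$ of $\zeta$ is not in $M$, since otherwise
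$\zeta<\delta_{\xi+1}\in M$. As $\xi\le\delta_\xi\le\zeta$, this gives part (3).
The family $\alpha$ and its limit weight are hereditarily countable members of $M$.
So they belong to $M_{\xi'}$ for some $\xi'\in M$, and hence to $M_\xi$. Apply
\ref{ultra}(b).
\end{proof}

\begin{definition}
1) $\Phi$ is the set of strong embeddings $\psi$ of finite induced subgraphs of $H$
into $G^*$ such that $\psi(z)\in V_{f(z)}$ for all $z\in\Dom(\psi)$.

\noindent 2) A \emph{move} at $\psi\in\Phi$ consists of an ultrafilter on $\Omega$
and a function $e\mapsto\psi_e$, defined for almost all $e$, with
$\psi\subseteq\psi_e\in\Phi$. It must be of one of the following two kinds.
\begin{enumerate}
\item[(a)] A \emph{free move}: the ultrafilter is $\cU_*$, and the sets
$\Dom(\psi_e)\setminus\Dom(\psi)$ are pairwise disjoint and have the same size. If
this size is $0$, the move is \emph{idle}.
\item[(b)] A \emph{$w$-move}, for $w\notin\Dom(\psi)$: the ultrafilter is $\cU_w$,
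and $\psi_e$ extends $\psi$ by $\psi_e(w)=(f(w),c,e)$. Here $c$ is the set of the
nodes $\psi(w')$, with $w'<w$ in $\Dom(\psi)$, for which exactly one of
``$w'\in N(w)$'' and ``$f(w)$ sees $\psi(w')$'' holds.
\end{enumerate}
\end{definition}

\begin{claim}\label{wmove}
If $\psi\in\Phi$ and $w\notin\Dom(\psi)$, then there is a $w$-move at $\psi$. That
is, the function $\psi_e$ in clause (b) belongs to $\Phi$ for $\cU_w$-almost all
$e$.
\end{claim}

\begin{proof}
The choice of $c$ takes care of the members of $\Dom(\psi)$ below $w$. Let
$z\in\Dom(\psi)$ be above $w$. For all but finitely many $e$, the node $(f(w),c,e)$
is not in the second coordinate of $\psi(z)$, and $j_{f(z)}(f(w),c)\le\hgt(e)$. For
such $e$, this node is adjacent to $\psi(z)$ iff $e\in r_{f(z)}$.

If $w\in N(z)$, then $r_{f(z)}\in\cU_w$ by \ref{ultra}(a). If $w\notin N(z)$, apply
\ref{ultra}(b) with $\xi=z+1$ to the point masses at $e\in\Omega$. Their limit
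weight is $0$, so $r_{f(z)}\notin\cU_w$.
\end{proof}

\begin{definition}
1) $T\subseteq\Phi$ is \emph{open} if for every $\psi\in T$ and every move at $\psi$
we have $\psi_e\in T$ for almost all $e$. Note that $\Phi$ is open, and that the
intersection of two open sets is open.

\noindent 2) $\bbQ_H$ is the set of pairs $(\varphi,T)$ with $T$ open and
$\varphi\in T$. Let $(\varphi',T')\le(\varphi,T)$ iff $\varphi'\supseteq\varphi$ and
$T'\subseteq T$.

\noindent 3) A \emph{tree of moves} is a limit tree with some $\psi_s\in\Phi$ attached
to each node $s$. At each node $s$ which is not a leaf, a move at $\psi_s$ is made: the
immediate successors are $s^\frown\langle e\rangle$ for $e$ in the domain of the move,
they carry the values of the move, and the ultrafilter is that of the move. The tree
\emph{starts at} $\psi_{\mathrm{root}}$.
\end{definition}

\begin{claim}\label{rank}
Let $\mathcal I\subseteq\bbQ_H$ be dense and $\varphi\in\Phi$. There is a tree of moves
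starting at $\varphi$ such that for every leaf $s$ we have $(\psi_s,T)\in\mathcal I$ for
some $T$.
\end{claim}

\begin{proof}
Let $T_0$ be the set of $\psi\in\Phi$ for which there is no such tree. If some move at
$\psi$ has $\psi_e\notin T_0$ for almost all $e$, then joining the trees for these
$\psi_e$ shows that $\psi\notin T_0$. As we work with ultrafilters, this means that $T_0$
is open. If $\varphi\in T_0$, then $(\varphi,T_0)$ has an extension
$(\psi,T)\in\mathcal I$, and $\psi\in T\subseteq T_0$. But the tree with one node shows
that $\psi\notin T_0$.
\end{proof}

\begin{claim}\label{reflect}
Let $M$ be suitable and $p=(\varphi,T)\in\bbQ_H$. Then
$\varphi_0:=\varphi\rest(M\cap\omega_1)$ belongs to $M$. If $\cT\in M$ is a tree of moves
starting at $\varphi_0$, then $\cT$ has a full subtree such that, for each of its nodes
$s$, $p$ is compatible with every condition of the form $(\psi_s,T')$ in $M$.
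\end{claim}

\begin{proof}
For $z\in M$ we have $V_{f(z)}\subseteq M$, so $\varphi_0\in M$. Let
$\varphi_1=\varphi\setminus\varphi_0$. Every ordinal in $\Dom(\varphi_1)$ is above
$M\cap\omega_1$. As $\cT$ is countable, everything attached to its nodes is in $M$.
\begin{enumerate}
\item[$(*)_1$] If $\psi\cup\varphi_1\in T$ and $e\mapsto\psi_e$ is a move at $\psi$, with
$\psi$ and the move in $M$, then $\psi_e\cup\varphi_1\in T$ for almost all $e$.
\end{enumerate}
[Why? As $T$ is open, it suffices to show that $e\mapsto\psi_e\cup\varphi_1$ is a move at
$\psi\cup\varphi_1$, after restricting it to almost all $e$. For a $w$-move this follows
from \ref{wmove}: we have $w\in M$, so the set $c$ is the same for $\psi$ and for
$\psi\cup\varphi_1$.

For a free move we have to show that $\psi_e\cup\varphi_1\in\Phi$ for almost all $e$. Fix
$z\in\Dom(\varphi_1)$ and $l$ less than the size of the move. Let $w_e$ be the $l$-th
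member of $\Dom(\psi_e)\setminus\Dom(\psi)$, and write
$\psi_e(w_e)=u_e=(f(w_e),c_e,\varepsilon_e)$. We show that for almost all $e$ there is no
edge from $w_e$ to $z$ in $H$, and no edge from $u_e$ to $\varphi(z)$ in $G^*$.

The $w_e$ are distinct, so the point masses at them have limit weight $0$. By
\ref{suit}(1), $w_e\notin N(z)$ for almost all $e$. The $u_e$ are distinct, so almost none
of them is in the second coordinate of $\varphi(z)$. It remains to check that $f(z)$ sees
almost none of them. If $\varepsilon_e$ has the same value for almost all $e$, then
$j_{f(z)}(f(w_e),c_e)>\hgt(\varepsilon_e)$ for almost all $e$, because $j_{f(z)}$ is
one-to-one. Otherwise the point masses at the $\varepsilon_e$ have limit weight $0$. Then
$\varepsilon_e\notin r_{f(z)}$ for almost all $e$, by \ref{suit}(1), as $f(z)\notin M$.]
\begin{enumerate}
\item[$(*)_2$] If $(\psi,T')\in\bbQ_H\cap M$ and $\psi\cup\varphi_1\in\Phi$, then
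$\psi\cup\varphi_1\in T'$.
\end{enumerate}
[Why? We may assume that $k=|\varphi_1|>0$. Let $\mathcal A\in M$ be the family of the sets
$\Dom(\psi')\setminus\Dom(\psi)$ of size $k$, where $\psi\subseteq\psi'\in\Phi\setminus T'$.
Infinitely many pairwise disjoint members of $\mathcal A$ would give a free move at $\psi$
with no value in $T'$. So some finite set meets every member of $\mathcal A$, and there is
such a set in $M$. As $\Dom(\varphi_1)$ is disjoint from $M$, it is not in $\mathcal A$.]

By $(*)_1$, the nodes $s$ such that $\psi_t\cup\varphi_1\in T$ for all
$t\trianglelefteq s$ form a full subtree. For such $s$ and $(\psi_s,T')\in\bbQ_H\cap M$,
the pair $(\psi_s\cup\varphi_1,T\cap T')$ is a condition by $(*)_2$. It extends both $p$ and
$(\psi_s,T')$.
\end{proof}

\begin{claim}\label{ccc}
$\bbQ_H$ satisfies the c.c.c.\ and adds a strong embedding of $H$ into $G^*$.
\end{claim}

\begin{proof}
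Let $\mathcal A$ be a maximal antichain, $M$ a suitable model containing it, and
$p\in\bbQ_H$. Apply \ref{rank} inside $M$ to $\varphi_0$ from \ref{reflect} and to the set
of conditions below a member of $\mathcal A$. By \ref{reflect} and elementarity, $p$ is
compatible with a member of $\mathcal A\cap M$. Hence $\mathcal A\subseteq M$.

By \ref{wmove} and the definition of an open set, for each $w$ the conditions
$(\varphi,T)$ with $w\in\Dom(\varphi)$ are dense. So the union of the first coordinates of
the generic filter is a strong embedding of $H$.
\end{proof}

It remains to show that $\bar r$ stays thin. The obstacle is that a $w$-move need not be
neutral for $R_\zeta$. But by \ref{suit} this happens only when $w\in N(z)$, for one
particular $z<\zeta$. So we move the defects of such nodes onto the ordinals $w$, and
obtain a similar problem for $z$.

\begin{definition}
Let $\delta$ be infinite and $\Phi_\delta=\{\psi\in\Phi:\Dom(\psi)\subseteq\delta\}$, a
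countable set.

\noindent 1) A \emph{$\delta$-scheme} $\gs$ assigns to each $\psi\in\Phi_\delta$ a tree of
moves $\cT_\psi$ which starts at $\psi$ and stays inside $\Phi_\delta$, and to each leaf of
$\cT_\psi$ a weight $\nu$. We demand that the limit weight at the root of each $\cT_\psi$
is $0$.

\noindent 2) The \emph{delayed} scheme $\gs^+$ is defined as follows. Its tree at $\psi$
begins with an idle move. Above the successor indexed by $e$, it makes in turn a
$w^\delta_i$-move for each $i<\hgt(e)$ such that $w^\delta_i$ is not yet in the domain.
Having reached some $\psi'$ in this way, it continues with $\cT_{\psi'}$. The weights at
the leaves are those of $\gs$. Let $\gs^{+n}$ be the result of delaying $n$ times.

\noindent 3) For a leaf $\ell$ of a tree $\cT_\psi$ of $\gs$, define a weight $\nu'$ on
$\delta$, using the notation of \ref{weighted} for $\cT_\psi$. If $D(\ell)>2$, let
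$\nu'=0$. Otherwise let $\nu'(w)=d_s/2$ if a $w$-move is made at a node $s$ below $\ell$,
and $\nu'(w)=0$ if there is no such node. There is at most one such node for each $w$.

\noindent 4) The \emph{derived} scheme $\gs'$ has the trees of $\gs^+$, with the weights
$\nu'$ in place of $\nu$.
\end{definition}

Clearly $\gs^+$ is a $\delta$-scheme. So is $\gs'$. Indeed, above the successor of the root
indexed by $e$, every leaf has $\nu'(w^\delta_i)=0$ for all $i<\hgt(e)$, because
$w^\delta_i\in\Dom(\psi')$. Hence the limit weight at the root is $0$.

\begin{claim}\label{descent}
Let $M$ be suitable, let $\gs\in M$ be a $\delta$-scheme and let $\zeta\notin M$. For all
large enough $n<\omega$ we have $\Lim\nu(R_\zeta)=0$ on every tree of $\gs^{+n}$.
\end{claim}

\begin{proof}
We fix $M$ and prove this by induction on $\zeta$, for all schemes in $M$ at once. At each
node of a tree of $\gs$ which is not a leaf, the family of the weights $a_t$ belongs to
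$M$, so \ref{suit} applies to it. Each tree of $\gs^{+n}$ is obtained by putting trees of
$\gs$ on the leaves of another limit tree.

\medskip\noindent\underline{Case 1}: The level of $\zeta$ is not a successor ordinal.

Then all these nodes are neutral for $R_\zeta$. By \ref{estimate}(2),
$\Lim\nu(R_\zeta)=0$ on every tree of $\gs$, and hence on every tree of $\gs^{+n}$.

\medskip\noindent\underline{Case 2}: The level of $\zeta$ is $z+1$.

Fix a tree of $\gs$, and let $S$ be the set of its nodes at which a $w$-move is made for
some $w\in N(z)$. By \ref{suit}, all the other nodes except the leaves are neutral for
$R_\zeta$. By \ref{estimate}(1) we have $D<2$ at the leaves in some full subtree, and at
these leaves $D_S=2\nu'(N(z))=2\nu'(R_z)$. So \ref{estimate}(2) gives
\begin{enumerate}
\item[$(*)$] $\Lim\nu(R_\zeta)\le2\Lim\nu'(R_z)$ on every tree of $\gs$.
\end{enumerate}
The schemes $\gs^{+(n+1)}$ and $(\gs')^{+n}$ have the same trees, and the weights at their
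leaves are $\nu$ and $\nu'$ respectively. By monotonicity of limits, the inequality in
$(*)$ holds on these trees too. Now $\gs'\in M$, and by \ref{suit}(3) we have $z<\zeta$ and
$z\notin M$. By the induction hypothesis the right side is $0$ for all large $n$.
\end{proof}

\begin{claim}\label{preserve}
$\bbQ_H$ forces that $\bar r$ is thin.
\end{claim}

\begin{proof}
Let $\langle\dot\nu_k\rangle$ name a test. For each $\psi\in\Phi$ let $\cT_\psi$ begin with
an idle move at $\psi$. Above the successor indexed by $e$, let it continue with a tree
given by \ref{rank} for the set of conditions deciding $\dot\nu_{\hgt(e)}$. To each leaf
$s$ attach a condition $q_s=(\psi_s,T_s)$ which decides this name, and the decided value
$\nu$. The limit weight at the root is $0$, by the definition of a test. All these trees
are countable, so for a club of $\delta$ the trees $\cT_\psi$ with $\psi\in\Phi_\delta$ form
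a $\delta$-scheme $\gs_\delta$.

Let $M$ be suitable and contain these choices. We show that $M\cap\omega_1$ is forced to be
as required in \ref{tests}(2). Fix $F$ disjoint from $M$, a condition $p$ and $\eta>0$. Let
$\varphi_0$ be as in \ref{reflect}, and choose $\delta\in M$ in the club with
$\varphi_0\in\Phi_\delta$. Apply \ref{descent} to each $\zeta\in F$. For large $n$, the tree
$\cT$ of $\gs_\delta^{+n}$ at $\varphi_0$ satisfies $\Lim\nu(r_F)=0$, and $\cT\in M$.

So $\nu(r_F)<\eta$ at the leaves in some full subtree of $\cT$. Intersect it with the full
subtree given by \ref{reflect}, and take a leaf of $\cT$ in the intersection. The condition
attached to this leaf is in $M$, so it is compatible with $p$. It forces
$\dot\nu_k(r_F)<\eta$ for some $k$.
\end{proof}

\section{The iteration}

We first combine \S3 and \S4 into one step, of size small enough to keep CH.

\begin{claim}\label{step}
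Assume CH and that $\bar r$ is thin. For every graph $H$ on $\omega_1$ there is a c.c.c.\
forcing notion of cardinality $\le\aleph_1$ which forces that $\bar r$ is thin, and which
adds either a copy of $K_{\aleph_0,\aleph_1}$ in $H$ or a strong embedding of $H$ into
$G^*$.
\end{claim}

\begin{proof}
There is such a forcing notion $\bbQ$ with no bound on its cardinality: use \ref{kill} if
$H$ is not thin, and \ref{ccc} and \ref{preserve} if it is. Let $\chi$ be large enough. By
CH there is $M\prec\cH(\chi)$ of cardinality $\aleph_1$, closed under $\omega$-sequences,
which contains $\bbQ$ and a name for the copy or the embedding.

By the c.c.c., every maximal antichain of $\bbQ\cap M$ belongs to $M$, so it is maximal in
$\bbQ$. Thus $\bbQ\cap M$ is a complete suborder. The copy or the embedding is determined by
$\aleph_1$ countable antichains from $M$, so it is added by $\bbQ\cap M$. Finally, thinness
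passes from an extension by $\bbQ$ down to the intermediate extension by $\bbQ\cap M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\bar r$ and $G^*$ as in \S1. We define a finite support iteration
$\langle\bbP_i,\dot\bbQ_i:i<\omega_2\rangle$ of c.c.c.\ forcing notions of cardinality
$\le\aleph_1$, with limit $\bbP$. For $i<\omega_2$, $\bbP_i$ has a dense subset of
cardinality $\le\aleph_1$. So it forces CH, and there are at most $\aleph_2$ nice
$\bbP_i$-names for graphs on $\omega_1$. By the usual bookkeeping we choose
$\bbP_i$-names $\dot H_i$ so that every graph on $\omega_1$ in $\mathbf V^{\bbP}$ is the
value of some $\dot H_i$. We let $\dot\bbQ_i$ name a forcing notion given by \ref{step} for
$\dot H_i$. This is possible since, by induction on $i\le\omega_2$, $\bbP_i$ forces that
$\bar r$ is thin: use \ref{step} at successors and \ref{limit} at limits.

Clause (b) follows from \ref{free}. For clause (c), by adding isolated nodes we may assume
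that the given graph $H$ has set of nodes $\omega_1$. Let $H$ be the value of $\dot H_i$.
Since $H$ omits $K_{\aleph_0,\aleph_1}$ in the final model and $\omega_1$ is preserved,
$\dot\bbQ_i$ did not add a copy of $K_{\aleph_0,\aleph_1}$ to $H$. So it added a strong
embedding of $H$ into $G^*$. Clause (a) follows by counting names, as Cohen reals are added
at limit stages.
\end{proof}

\begin{proof}[Proof of Conclusion \ref{indep}]
Under CH neither class has a we-universal member, by \cite[\S3]{Sh706}. In the model of
\ref{main}, $G^*$ is ste-universal in $\gH$, and hence we-universal.

For the bipartite class, take two copies of the set of nodes of $G^*$, and join $u$ in the
first to $v$ in the second iff $u$ and $v$ are adjacent in $G^*$. This graph omits
$K_{\aleph_0,\aleph_1}$ in both orientations. A strong embedding of a bipartite graph into
$G^*$ gives a strong embedding into it which preserves the sides.
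\end{proof}

The proof uses CH at every intermediate stage, in \ref{ultra} and \ref{kill}, and it uses
the countability of one side of the omitted graph throughout. It does not answer the
following.

\begin{question}
1) Can $\gH$ have a universal member when $2^{\aleph_0}>\aleph_2$?

\noindent 2) Can $\gH_{\aleph_1,\aleph_1,\aleph_1}$, or the class of graphs of cardinality
$\aleph_1$ with no uncountable clique, have a universal member?

\noindent 3) Can $\gH_{\kappa^+,\kappa^+,\kappa}$ have a universal member for an uncountable
$\kappa$?
\end{question}

\end{document}
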